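\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\D}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A sharp convexity criterion for a singular free boundary problem]
{Uniqueness and a sharp convexity criterion for a parabolic fully nonlinear free boundary problem with singular term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the free boundary problem
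\[
F(D^2u)-\p_tu=g(u)\ \text{ in }\{u>0\},\qquad |\D u|=0\ \text{ on }\p\{u>0\},
\]
outside a convex body $K$ on which $u=1$. Here $g(u)$ behaves like $u^a$, $-1<a<1$, and the initial value is a quasiconcave subsolution. We prove that the solution is unique, with no assumption on its free boundary. For concave $F$, we give a necessary and sufficient condition on the initial value for the solution to be space-time quasiconcave. A theorem of Jeon and Shahgholian asserts quasiconcavity for convex $F$ without such a condition. We show that this assertion fails already for the Laplacian, and that for some convex $F$ it fails for every initial value. For the heat equation in a convex ring, we prove that a necessary condition of Chen, Ma and Salani is also sufficient.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Fix a compact convex set $K\subset\R^n$, $n\ge1$, with nonempty interior, and put $Q=(\R^n\setminus K)\times(0,\infty)$. We are interested in the level sets of solutions to
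\begin{equation}\label{eq:pde}
\begin{cases}
F(D^2u)-\p_tu=g(u)&\text{in }Q\cap\{u>0\},\\
|\D u|=u=0&\text{on }Q\cap\p\{u>0\},\\
u=1&\text{in }K\times[0,\infty),\\
u=u_0&\text{on }\{t=0\}.
\end{cases}
\end{equation}
The model right-hand side is $g(u)=u^a$, which is singular at the free boundary when $a<0$.

The stationary equation goes back to Alt--Phillips \cite{AltPhi86}. Existence and growth estimates for the parabolic one are found in \cite{AraSaUrb23,AudSan25,KimUrb26}. Uniqueness is delicate, since $g$ may be decreasing, and Winkler \cite{Win07} showed that it can fail for weak solutions of the heat equation with singular absorption.

Borell \cite{Bor82} proved that the solution of the heat equation in a convex ring with zero initial value is space-time quasiconcave. Ishige--Salani \cite{IshSal10} extended this to nonlinear equations. Subharmonic initial values were considered by D\'iaz--Kawohl \cite{DiaKaw93}, but Chau--Weinkove \cite{ChaWei20} found that subharmonicity and quasiconcavity of $u_0$ do not suffice. The problem of finding the right assumption on $u_0$ is raised in \cite{ChaWei20} and by Chen--Ma--Salani \cite[Chapter 1]{CheMaSal19}, who record a necessary condition.

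The work closest to ours is that of Jeon--Shahgholian. In \cite{JeoSha23} they constructed quasiconcave stationary solutions for concave $F$, and conjectured uniqueness. Theorem~1 of \cite{JeoSha24} states that \eqref{eq:pde} has a time-monotone, space-time quasiconcave solution whenever $F$ is convex, $g(u)=u^a$ with $-1<a<0$, and $u_0$ is a compactly supported quasiconcave subsolution. Uniqueness is left open there unless the free boundary is smooth.

We show that the quasiconcavity assertion of that theorem is false as stated, and we replace it by a characterization. We also extend its other assertions and prove uniqueness. No result of \cite{JeoSha24} is used.

\begin{definition}
A function is \emph{quasiconcave} if its super-level sets are convex. We call $u(x,t)$ \emph{space-time quasiconcave} if it is quasiconcave in $(x,t)$, and \emph{$\al$-parabolically quasiconcave} if it is quasiconcave in $(x,t^\al)$.
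\end{definition}

\subsection{Main results}
Let $\cM^\pm$ be the Pucci operators with constants $0<\la\le\Lambda$. Throughout the paper,
\begin{gather}
\cM^-(M-N)\le F(M)-F(N)\le\cM^+(M-N),\qquad F(rM)=rF(M)\ \ (r>0),\label{eq:F}\\
g\in C^1((0,1]),\qquad g>0,\qquad \lim_{s\to0}\frac{sg'(s)}{g(s)}=a\in(-1,1).\label{eq:g}
\end{gather}
Initial values and (sub-, super-) solutions take values in $[0,1]$. For the solutions considered in \cite{JeoSha24}, this follows from the maximum principle. Differential inequalities are meant in the viscosity sense.

\begin{definition}
A \emph{subsolution} is an upper semicontinuous $v$ with $F(D^2v)-\p_tv\ge g(v)$ wherever $v>0$. A \emph{supersolution} is a function whose lower semicontinuous envelope $v_*$ satisfies the opposite inequality wherever $v_*>0$, together with the condition
\begin{equation}\label{eq:FB}
\D\vp(z)=0\quad\text{if $\vp\in C^2$ touches $v_*$ from below at $z$ and }v_*(z)=0.
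\end{equation}
A \emph{solution} is a continuous function with both properties.
\end{definition}

Condition \eqref{eq:FB} is a weak form of the second line of \eqref{eq:pde}. As in \cite{JeoSha24}, we consider initial values such that
\begin{equation}\label{eq:adm}
\begin{cases}
\text{- $u_0$ is continuous and quasiconcave, and has compact support},\\
\text{- $u_0=1$ in $K$},\\
\text{- }F(D^2u_0)\ge g(u_0)\text{ in }A_0:=\{u_0>0\}\setminus K,
\end{cases}
\end{equation}
and we call them \emph{admissible}. We also treat $u_0=\chi_K$, in which case solutions need not be continuous on $\p K\times\{0\}$.

Our first result requires neither convexity nor concavity of $F$.

\begin{theorem}\label{thm:unique}
If $u_0$ is admissible or $u_0=\chi_K$, then \eqref{eq:pde} has exactly one solution $u$. It is nondecreasing in time, vanishes outside $B_{R_0}\times[0,\infty)$ for some $R_0$, and is differentiable with zero gradient on the free boundary in $Q$. As $t\to\infty$, it converges uniformly to the unique compactly supported stationary solution $u_\infty$.
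\end{theorem}

The last assertion proves \cite[Conjecture 1]{JeoSha23} for fully nonlinear operators and right-hand sides satisfying \eqref{eq:g}.

To an admissible $u_0$ we associate its \emph{tangent flow} $U$. We set $U(\cdot,0)=u_0$ and, for $t>0$,
\begin{equation}\label{eq:U}
U(y,t):=\max\Big\{c\in[0,1]:\ F(D^2u_0)+\frac{y-x}{t}\cdot\D u_0\ge g(u_0)\ \text{ in }\{0<u_0(x)<c\}\Big\}.
\end{equation}
Geometrically, each supporting half-space of each super-level set of $u_0$ moves forever with its initial speed. No equation has to be solved to find $U$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $F$ be concave and $u_0$ admissible. The following are equivalent.
\begin{enumerate}
\item[(i)] $u$ is space-time quasiconcave in $\R^n\times[0,\infty)$.
\item[(ii)] $u$ is space-time quasiconcave in $\R^n\times[0,\delta]$ for some $\delta>0$.
\item[(iii)] $U$ is a supersolution in $Q$.
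\item[(iv)] $U$ is a supersolution in $Q\cap\{t<\delta\}$ for some $\delta>0$.
\end{enumerate}
\end{theorem}

For smooth data, the equation prescribes the first two time derivatives of $u$ at $t=0$:
\[
v_1:=F(D^2u_0)-g(u_0),\qquad v_2:=F_{ij}(D^2u_0)\,\p_{ij}v_1-g'(u_0)v_1 .
\]
The interior part of the criterion then becomes the pointwise condition
\begin{equation}\label{eq:Q}
D^2u_0\,\xi\cdot\xi+2\tau\,\D v_1\cdot\xi+\tau^2v_2\le0
\quad\text{for all $(\xi,\tau)\in\R^{n+1}$ with }\D u_0\cdot\xi+\tau v_1=0.
\end{equation}

\begin{theorem}\label{thm:smooth}
In Theorem~\ref{thm:main}, suppose that $F$ and $g$ are smooth away from $0$ and $u_0\in C^\infty(A_0)$. Then $u$ is space-time quasiconcave if and only if \eqref{eq:Q} holds in $A_0$ and $U$ satisfies \eqref{eq:FB} for small $t$.

The last requirement holds automatically if $\supp u_0$ is strictly convex, $\D u_0\to0$ at its boundary, and $\D u_0/|\D u_0|$ and $v_1/|\D u_0|$ are Lipschitz near its boundary.
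\end{theorem}

For the heat equation, \eqref{eq:Q} is the necessary condition of \cite{CheMaSal19}, written without coordinates. Our proof shows that it is sufficient.

\begin{corollary}\label{cor:heat}
Let $\Omega_1\Subset\Omega_0$ be bounded smooth convex domains and $A_0=\Omega_0\setminus\overline{\Omega_1}$. Let $u_0$ be quasiconcave, equal to $1$ in $\overline{\Omega_1}$ and to $0$ on $\p\Omega_0$, smooth in $\overline{A_0}$, and positive and subharmonic in $A_0$. The solution of the heat equation in $A_0\times(0,\infty)$ with these initial and boundary values is space-time quasiconcave if and only if \eqref{eq:Q} holds in $A_0$ with $v_1=\Delta u_0$ and $v_2=\Delta^2u_0$.
\end{corollary}

The next result is an analogue of Borell's theorem. It provides initial values satisfying the criterion for every $K$.

\begin{theorem}\label{thm:borell}
Let $F$ be concave and $u_0=\chi_K$. Then $u$ is $\al$-parabolically quasiconcave if and only if $\al\ge1/2$. In particular, $u_\infty$ is quasiconcave, and each $u(\cdot,s)$, $s>0$, is an admissible initial value for which {\rm(i)--(iv)} hold.
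\end{theorem}

Finally, neither the condition on $u_0$ nor the concavity of $F$ can be dropped.

\begin{theorem}\label{thm:counter}
Let $g$ satisfy \eqref{eq:g}.
\begin{enumerate}
\item[(a)] For every $K$ and every concave $F$, there is an admissible $u_0$ such that $u$ is not $\al$-parabolically quasiconcave in $\R^n\times[0,\delta]$ for any $\al,\delta>0$.
\item[(b)] Let $n\ge2$ and consider the convex operator
\[
F_\e(M)=\max\Big\{\frac{\tr M+\e M_{12}}{1+\e},\ \frac{\tr M-\e M_{12}}{1-\e}\Big\}.
\]
For each small $\e>0$, there are a rectangular box $K$ and $T>0$ such that $u(\cdot,t)$ is not quasiconcave for any admissible $u_0$ and any $t\in[T,\infty]$.
\end{enumerate}
\end{theorem}

Both (a), with the Laplacian, and (b) contradict \cite[Theorem~1]{JeoSha24}. We leave open whether, for concave $F$, every solution becomes quasiconcave after a finite time. We also do not treat sets $K$ with empty interior.

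\subsection{Notation}
The symbols $\D$ and $D^2$ refer to the space variables. We write $Q^T=Q\cap\{t<T\}$, $d_K=\dist(\cdot,K)$ and
\[
e(p):=\sqrt{F(p\otimes p)},\qquad V[f]:=\frac{F(D^2f)-g(f)}{|\D f|}.
\]
For a solution, $V$ is the outward normal speed of the level sets. Except in the proof of Theorem~\ref{thm:counter}(b), we assume $B_{r_0}\subset K$. We use the standard theory of viscosity solutions \cite{CIL92} and the Krylov--Safonov and Evans--Krylov estimates \cite{CafCab95,SilSir14,Wan92}. Note that a subsolution has no positive local maximum, so it is less than $1$ outside $K$.

\section{Regularized problem}\label{sec:reg}

We begin with a version of the usual substitution $w=u^{(1-a)/2}$. Let $G(s)=\int_0^sg$. By \eqref{eq:g}, $sg/G\to1+a$ as $s\to0$, and so $g/\sqrt{2G}$ decreases on some interval $(0,s_0]$. Let $\Gamma$ equal $g/\sqrt{2G}$ there and be constant on $[s_0,\infty)$. Set
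\[
H(s)=\int_0^s\Gamma,\qquad \Theta(s)=\int_0^s\frac1H,\qquad L=\Theta(1),\qquad\phi=\Theta^{-1}.
\]
Then $H=\sqrt{2G}$ and $H\Gamma=g$ on $(0,s_0]$, and $s=o(\Theta(s))$ as $s\to0$. For $w=\Theta(u)$, the equation reads
\begin{equation}\label{eq:w}
F\big(D^2w+\gamma(w)\D w\otimes\D w\big)-\p_tw=k(w),\qquad\gamma=\Gamma\circ\phi,\quad k=(g/H)\circ\phi .
\end{equation}
L'H\^opital's rule gives $\ell\gamma(\ell)\to\frac{1+a}{1-a}$ as $\ell\to0$. Hence
\begin{equation}\label{eq:gamma}
\begin{cases}
\text{- $\gamma$ is nonincreasing, and $\ell\gamma(\ell)$ is positive and continuous on $[0,L]$},\\
\text{- $k=\gamma$ near $0$, and $c\gamma\le k\le C\gamma$ on $(0,L]$}.
\end{cases}
\end{equation}
Moreover, by \eqref{eq:F},
\begin{equation}\label{eq:exp}
F(X+\gamma\,p\otimes p)=\gamma\,e(p)^2+O(\|X\|).
\end{equation}
If $\psi\le L$ is $C^2$, it follows that $\phi(\psi_+)$ is a subsolution in either of the following situations:
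\begin{enumerate}
\item[(S1)] $\cM^-(D^2\psi)\ge\p_t\psi$ and $\la|\D\psi|^2\ge\sup k/\gamma$ in $\{\psi>0\}$;
\item[(S2)] $\inf e(\D\psi)>1$, and $\sup\psi$ is small in terms of this infimum and $\|\psi\|_{C^2}$.
\end{enumerate}

\begin{lemma}\label{lem:nondeg}
There is $\kappa>0$ with the following property. Let $v$ be a subsolution in $B_r(x_0)\times(t_0,t_1)$, upper semicontinuous up to the boundary. If $v(\cdot,t_0)=0$ and $\Theta(v)\le\kappa r^2$, then $v(x_0,t)=0$ for $t_0<t<t_1$.
\end{lemma}

\begin{proof}
Otherwise $\Theta(v)-\kappa|x-x_0|^2-\eta/(t_1-t)$ has a positive interior maximum for small $\eta>0$. There the gradient $p$ of the test function satisfies $|p|^2\le4\kappa L$. Thus \eqref{eq:w} gives $k\le C\kappa(1+\gamma)$, which contradicts \eqref{eq:gamma} for small $\kappa$.
\end{proof}

\begin{proposition}\label{prop:exist}
Let $u_0$ be admissible or equal to $\chi_K$. There is a solution $u$ with the properties stated in Theorem~\ref{thm:unique}, apart from the two uniqueness claims. Moreover:
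\begin{enumerate}
\item[(a)] If $v$ is a subsolution in an open set $O\subset Q^T$, upper semicontinuous in $\overline O$, and $v\le u$ on $\p O\cap\{t<T\}$, then $v\le u$ in $O$.
\item[(b)] $u(x^*+\rho(x-x^*),\rho^2t)\le u(x,t)$ for $x^*\in K$ and $\rho\ge1$.
\item[(c)] $\Theta(u(x,t))\ge L-C\big(d_K(x)/\sqrt{\min\{t,1\}}\big)^\sigma$, where $C,\sigma>0$ depend only on $n,\la,\Lambda,g$ and the interior cone condition of $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1 (Construction).} The functions $g_j(s)=\min\{g(s),js\}$, $g_j(0)=0$, are Lipschitz and increase to $g$. By Perron's method, the equation $F(D^2u_j)-\p_tu_j=g_j(u_j)$ has a continuous solution $0\le u_j\le1$ in $Q$, equal to $1$ on $K$, with initial value $\max\{u_0,1-jd_K\}$. The comparison principle holds for this equation. Hence the $u_j$ decrease to a subsolution $u$ with $u(\cdot,0)=u_0$.

Any subsolution in our sense is a subsolution of each regularized equation, also at its zeros. This proves (a), and (a) gives (b) and $u\ge u_0$. Comparing $u$ with $u_j(\cdot,\cdot+s)$ shows that $u$ is nondecreasing in time. Lemma~\ref{lem:nondeg}, with $\kappa r^2=L$, bounds the support. As $u\ge u_0$ is upper semicontinuous, it is continuous at $(x,0)$ whenever $u_0$ is continuous at $x$.

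\medskip\noindent\emph{Step 2 (Fixed boundary).} Each $x_0\in\p K$ is the vertex of a truncated circular cone of fixed size contained in $K$. By \cite{Mil67}, on the closed complement of the corresponding infinite cone with vertex $0$ there is a function $b$, homogeneous of some degree $\sigma\in(0,1)$, positive and $C^2$ away from $0$, with $\cM^+(D^2b)\le-|x|^{\sigma-2}$. For small $\e$, the function
\[
\psi=L-L\,b\big((x-x_0)/\sqrt{\e t}\big),\qquad 0<t<2,
\]
is positive only for $|x-x_0|\le C\sqrt{\e t}$, and satisfies (S1). Thus (a) gives (c).

\medskip\noindent\emph{Step 3 (Free boundary).} Let $w=\Theta(u)$ and $\delta>0$. We claim that there is $M$ such that, for $t_1\ge\delta$ and small $r$,
\begin{equation}\label{eq:growth}
w(x_1,t_1)\ge Mr\quad\Longrightarrow\quad w\ge r\ \text{ in }B_r(x_1)\times[t_1-r,\infty).
\end{equation}
Put $x_2=(1-2r/\delta)x_1$ and $r'=2rr_0/\delta$. By (b) and monotonicity, $w\ge Mr$ in $\overline{B_{r'}(x_2)}\times[t_1-2r,\infty)$. Fix $R>2$, depending on $\delta,r_0,R_0$, with $B_r(x_1)\subset B_{Rr'/2}(x_2)$. Consider
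\[
\psi=Mr\Big[\Big(\frac{r'}{|x-x_2|}\Big)^N-\beta(t)\Big],\qquad |x-x_2|\ge r',\quad t_1-2r\le t\le t_1-r,
\]
where $\beta$ decreases linearly from $1$ to $R^{-N}$. For $N=N(n,\la,\Lambda)$ large, we have in $\{\psi>0\}$
\[
\cM^-(D^2\psi)\ge cM/r,\qquad \p_t\psi\le M,\qquad|\D\psi|\ge cM.
\]
So (S1) holds for small $r$ and large $M$. Now (a) gives $w(\cdot,t_1-r)\ge MrR^{-N}$ in $B_r(x_1)$, and \eqref{eq:growth} follows.

By \eqref{eq:growth}, the set $Q\cap\{u>0\}$ is open and $u$ is locally bounded away from zero in it. There the Krylov--Safonov estimate applies uniformly to $u_j$, so $u$ is continuous and solves the equation. Near a zero $z_0\in Q$, \eqref{eq:growth} gives $w(z)\le M|z-z_0|$, that is, $u(z)=o(|z-z_0|)$. All these estimates are uniform as $t\to\infty$. Hence the increasing limit $u_\infty$ is a continuous stationary solution, and the convergence is uniform by Dini's theorem.
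\end{proof}

\section{Comparison with supersolutions}\label{sec:comp}

We use Lavrentiev's rescaling, as in \cite{JeoSha23,JeoSha24}. The difficulty is a contact on the free boundary. We handle it by doubling the variables, with a penalization whose slope crosses the critical value $e(p)=1$ where the penalization changes sign.

\begin{lemma}\label{lem:slope}
Let $\psi$ be $C^2$ near $z_0$, and $\psi(z_0)=v(z_0)=0$.
\begin{enumerate}
\item[(a)] If $v$ is a lower semicontinuous supersolution and $\Theta(v)\ge\psi$ near $z_0$, then $e(\D\psi(z_0))\le1$.
\item[(b)] Let $v$ be a continuous subsolution with $\rho^2g$ in place of $g$. If $z_0\in\overline{\{v>0\}}$ and $\Theta(v)\le\psi$ in $\{v>0\}$ near $z_0$, then $e(\D\psi(z_0))\ge\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the contact is strict. For small $|\eta|$ let
\[
\Theta_\eta(s)=L-\int_s^1\frac1{H+\eta},
\]
with $\Theta_\eta=-\infty$ where $H+\eta\le0$. Suppose that $\Theta_\eta(v)-\psi$ has a finite local extremum at a point where $0<v\le s_0$. Then $\vp=\Theta_\eta^{-1}(\psi+\mathrm{const})$ is a test function for $v$, and at that point
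\begin{equation}\label{eq:eta}
F(D^2\vp)-\p_t\vp=(H+\eta)\,\Gamma\,\big(e(\D\psi)^2+O(1/\Gamma)\big),
\end{equation}
with $H$ and $\Gamma$ evaluated at $v$. Recall that $H\Gamma=g$ and $\Gamma(0+)=\infty$.

(a) As $\eta\downarrow0$, $\Theta_\eta\to\Theta$ uniformly. So $\Theta_\eta(v)-\psi$ has local minima $z_\eta\to z_0$ with $v(z_\eta)\to0$. Suppose $e(\D\psi(z_0))>1$. If $v(z_\eta)>0$, then \eqref{eq:eta} exceeds $g(v)$, which is impossible. If $v(z_\eta)=0$, then $\Theta_\eta'\le1/\eta$ gives $v\ge\eta(\psi-\psi(z_\eta))$ near $z_\eta$, contrary to \eqref{eq:FB}.

(b) As $\eta\uparrow0$, $\Theta_\eta\uparrow\Theta$ on $(0,1]$. Since $z_0\in\overline{\{v>0\}}$, the maximum of $\Theta_\eta(v)-\psi$ near $z_0$ tends to $0$. It is attained at points $z_\eta\to z_0$ with $v(z_\eta)>0$. There \eqref{eq:eta} gives $\rho^2\le e(\D\psi)^2+o(1)$.
\end{proof}

\begin{lemma}\label{lem:pen}
For $\delta\in(0,1)$, there is $\zeta\in C^\infty(\R^n)$ with $\zeta(0)<0$ and $\zeta(x)/|x|\to\infty$ as $|x|\to\infty$, such that
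\begin{equation}\label{eq:pen}
\begin{cases}
e(\D\zeta)>1&\text{where }\zeta\ge0,\\
e(\D\zeta)^2<1+\delta&\text{where }\zeta\le0,\\
|\zeta|\,\|D^2\zeta\|\le\delta&\text{where }\la|\D\zeta|^2\le2.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Take a smooth $E>0$ on the unit sphere with $1<E^2e^2<1+\delta$, and put $d(x)=E(x/|x|)(|x|-1)$. Fix $N>1$ with $\la N^2\min E^2>2$. For small $\eta>0$ we have $1<e(\D d)^2<1+\delta$ in $\{|d|\le\eta\}$. Since $1/|s|$ is not integrable on either side of $0$, there is a smooth convex $f$ with
\[
f(0)=0,\quad f'(0)=1,\quad f'=0\text{ on }(-\infty,-\eta],\quad f'(\eta)=N,\quad f'(\infty)=\infty,
\]
and $|s|f''(s)\le\eta$ on $[-\eta,\eta]$. Let $\zeta=f(d)$. It is constant in $\{d\le-\eta\}$, and $e(\D\zeta)^2\ge\la|\D\zeta|^2>2$ in $\{d\ge\eta\}$. In $\{|d|\le\eta\}$ the first two properties follow from the monotonicity of $f'$, and $|\zeta|\,\|D^2\zeta\|\le CN^2\eta\le\delta$.
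\end{proof}

\begin{proposition}\label{prop:comp}
Let $u$ be as in Proposition~\ref{prop:exist}. Let $v$ be a supersolution in $Q^T$ which is lower semicontinuous in $\R^n\times[0,T]$, left-continuous in $t$, and equal to $1$ on $K\times(0,T]$. If $u_0$ is admissible, assume also $v(\cdot,0)\ge u_0$. Then $u\le v$ in $Q^T$.
\end{proposition}

\begin{proof}
\emph{Step 1 (First contact).} Fix $\rho>1$, and put
\[
w_1(x,t)=\Theta(u(\rho x,\rho^2t)),\qquad w_2=\Theta(v),\qquad K'=\rho^{-1/2}K .
\]
Then $w_1$ solves \eqref{eq:w} with $\rho^2k$ in place of $k$. Let $\Sigma$ be the closure of $\{w_1>0\}\cap((\R^n\setminus K')\times(0,T))$. This set is compact and $\max_\Sigma w_1<L$.

We have $w_1<w_2$ on $\Sigma\cap\{t=0\}$. Indeed, if $(x,0)\in\Sigma$, then $\rho x\in\supp u_0\setminus K$ by Lemma~\ref{lem:nondeg}. This is impossible for $u_0=\chi_K$. For admissible $u_0$ it gives $u_0(\rho x)<u_0(x)$, because the super-level sets are convex and contain $B_{r_0}$, and $u_0$ is not constant on any open subset of $A_0$.

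Let $\delta<\min\{1,\rho^2-1\}$ be small, to be fixed at the end, and let $\zeta_\e=\e\zeta(\cdot/\e)$. This function also satisfies \eqref{eq:pen}. We claim that, for small $\e$,
\[
\Phi(x,y,t):=w_1(x,t)-w_2(y,t)-\zeta_\e(x-y)<0\quad\text{for }(x,t)\in\Sigma,\ t<T,\ y\in\R^n .
\]
The proposition follows by taking $y=x$ and letting $\rho\to1$.

Where $\Phi\ge0$, we have $|x-y|=o(1)$ and $w_2(y,t)\le w_1(x,t)+o(1)$ as $\e\to0$. So for small $\e$ such points satisfy $t>0$, $y\notin K$ and $x\notin K'$. Suppose that the claim fails, and let $t^*\in(0,T)$ be the first time at which it does. By Lemma~\ref{lem:nondeg}, each $(x,t^*)\in\Sigma$ with $x\notin K'$ is a limit of points of $\Sigma$ with earlier times. Since $w_2$ is left-continuous, $\max\Phi(\cdot,\cdot,t^*)=0$.

\medskip\noindent\emph{Step 2 (Contact at level zero).} For $\eta>0$, maximize
\[
w_1(x,t)-w_2(y,s)-\zeta_\e(x-y)-\eta^{-1}\big((t-s)^2+(t-t^*)_+^3\big)
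\]
over $(x,t)\in\Sigma$ and $(y,s)\in\R^n\times[0,T]$. Along a sequence $\eta\to0$, the maximum points converge to some $(\bar x,t^*,\bar y,t^*)$ with $\Phi(\bar x,\bar y,t^*)=0$. The values of $w_1$ and $w_2$ converge to $\ell_1=w_1(\bar x,t^*)$ and $\ell_2=w_2(\bar y,t^*)$, and the gradients $p_\eta$ of $\zeta_\e$ converge to $p=\D\zeta_\e(\bar x-\bar y)$. As $\ell_1-\ell_2=\zeta_\e(\bar x-\bar y)$, \eqref{eq:pen} gives
\begin{equation}\label{eq:sign}
e(p)>1\ \text{ if }\ell_1\ge\ell_2,\qquad e(p)^2<1+\delta<\rho^2\ \text{ if }\ell_1\le\ell_2 .
\end{equation}
By Lemma~\ref{lem:slope}, both $w_1$ and $w_2$ are therefore positive at the maximum points for small $\eta$.

We apply the theorem on sums \cite[Theorem 3.2]{CIL92}, after stretching the time variables so that the Hessian of the time penalization is negligible. It gives spatial matrices $X\le Y$ with $\|X\|\le C\|D^2\zeta_\e\|+\eta$, the Hessian being taken at the maximum point. The time derivative attached to $w_1$ is at least the one attached to $w_2$. Hence
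\begin{equation}\label{eq:sums}
\rho^2k(w_1)-k(w_2)\le F\big(X+\gamma(w_1)p_\eta\otimes p_\eta\big)-F\big(X+\gamma(w_2)p_\eta\otimes p_\eta\big).
\end{equation}
By \eqref{eq:exp}, the sum
\[
\big[\rho^2k(w_1)-e(p_\eta)^2\gamma(w_1)\big]+\big[e(p_\eta)^2\gamma(w_2)-k(w_2)\big]
\]
is bounded above as $\eta\to0$. The $i$-th bracket is bounded if $\ell_i>0$. If $\ell_i=0$, it tends to $+\infty$ by \eqref{eq:gamma} and \eqref{eq:sign}. Thus $\ell_1,\ell_2>0$.

\medskip\noindent\emph{Step 3 (Contact at positive levels).} In this step, $c$ and $C$ do not depend on $\delta$ or $\e$. From $w_1(\bar y,t^*)\le\ell_2$ we get
\[
\e\min\zeta\le\ell_1-\ell_2\le w_1(\bar x,t^*)-w_1(\bar y,t^*),
\]
so $\ell_1-\ell_2\to0$ as $\e\to0$. Write $\gamma_i=\gamma(\ell_i)$ and let $\eta\to0$ in \eqref{eq:sums}. Since $k-\gamma$ is uniformly continuous, we obtain for small $\e$
\[
c\gamma_1\le J:=F(X+\gamma_1p\otimes p)-F(X+\gamma_2p\otimes p)-(\gamma_1-\gamma_2),
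\]
where $\|X\|\le C\|D^2\zeta_\e(\bar x-\bar y)\|$.

By ellipticity, $J=(b-1)(\gamma_1-\gamma_2)$ with $\la|p|^2\le b\le\Lambda|p|^2$. If $\la|p|^2>2$, then $\ell_1>\ell_2$ by \eqref{eq:sign}, and $J\le0$. Hence $\la|p|^2\le2$ and $|\gamma_1-\gamma_2|\ge c\gamma_1$. By \eqref{eq:gamma}, this forces $|\ell_1-\ell_2|\ge c\ell_1\ge c/\gamma_1$. The last line of \eqref{eq:pen} now gives $\|X\|\le C\delta\gamma_1$. Using \eqref{eq:exp} and \eqref{eq:sign}, we find
\[
c\gamma_1\le J\le(e(p)^2-1)(\gamma_1-\gamma_2)+C\|X\|\le C\delta\gamma_1,
\]
a contradiction for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Any solution lies below $u$ by Proposition~\ref{prop:exist}(a), and above $u$ by Proposition~\ref{prop:comp}.

Let $v$ and $\tilde v$ be compactly supported stationary solutions. Fix $\rho_0>1$ and $K'=\rho_0^{-1/2}K$. For $\rho\ge\rho_0$, define $\Phi$ as above with $w_1=\Theta(v(\rho\,\cdot))$, $w_2=\Theta(\tilde v)$ and $\Sigma=\supp w_1\setminus\operatorname{int}K'$. The set $\Sigma$ is empty for large $\rho$, so $\delta$ and $\e$ can be chosen independently of $\rho$. If $\max\Phi\ge0$ for $\rho=\rho_0$, take the largest $\rho$ with this property. By continuity, $\max\Phi=0$ for this $\rho$, and Steps 2 and 3 give a contradiction. Hence $v(\rho_0\,\cdot)\le\tilde v$. We let $\rho_0\to1$ and exchange $v$ and $\tilde v$.
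\end{proof}

\section{Subsolution property of envelopes}\label{sec:env}

In this section and the next, $F$ is concave. Then $u$ is a classical solution in $Q\cap\{u>0\}$, and
\begin{equation}\label{eq:grad}
\D u\ne0\quad\text{in }Q\cap\{u>0\}.
\end{equation}
To see this, let $f=u-u(\rho x,\rho^2t)\ge0$ with $\rho>1$ close to $1$. Near a given point,
\[
\cM^-(D^2f)-\p_tf-Cf\le-c(\rho-1).
\]
Comparison with a small multiple of a cut-off function gives $f\ge c'(\rho-1)$ at that point. Hence $-x\cdot\D u\ge2t\,\p_tu+c'>0$.

We call $f$ \emph{nondegenerate} at $x$ if it is Lipschitz near $x$ and $\sup_{B_r(x)}f\ge f(x)+cr$ for some $c>0$ and all small $r$.

\begin{lemma}\label{lem:data}
An admissible $u_0$ is nondegenerate in $A_0$, with locally uniform constants. Let $h(\cdot,c)$ be the support function of $\{u_0\ge c\}$, and $h(\cdot,0)$ that of $\supp u_0$. Then
\begin{equation}\label{eq:h}
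h(\omega,c)\ge h(\omega,0)-e(\omega)\Theta(c)\qquad\text{for }|\omega|=1,\ 0<c\le s_0 .
\end{equation}
\end{lemma}

\begin{proof}
On $[h(\omega,1),h(\omega,0)]$, let $m(r)=\max\{u_0(x):x\cdot\omega=r\}$. An upper test function for $m$ gives one for $u_0$, so $e(\omega)^2m''\ge g(m)$. Thus $m$ is convex and decreases strictly from $1$ to $0$, with inverse $h(\omega,\cdot)$. Integration gives $e(\omega)|m'|\ge\sqrt{2G(m)}$, and then \eqref{eq:h}. By convexity, the slopes of $h(\omega,\cdot)$ on a compact subset of $(0,1)$ lie between two negative constants independent of $\omega$. So the level sets at heights $c$ and $c+s$ are everywhere at a distance comparable to $s$, which is the first claim.
\end{proof}

The next lemma adapts the computation of Bianchini--Longinetti--Salani \cite{BiaLonSal09} to the case where one function is not differentiable.

\begin{lemma}\label{lem:three}
Let $\mu\in(0,1)$ and $\hat x=(1-\mu)x_0+\mu x_1$. Let $f_0$ be nondegenerate at $x_0$, and let $f_1$ and $f$ be $C^2$ near $x_1$ and $\hat x$. Assume that $f_0(x_0)=f_1(x_1)=f(\hat x)=c\in(0,1)$, that $\D f_1(x_1)$ and $\D f(\hat x)$ are not both zero, and that
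\begin{equation}\label{eq:three}
f((1-\mu)x+\mu y)\ge\min\{f_0(x),f_1(y)\}\quad\text{near }(x_0,x_1).
\end{equation}
Then there are a $C^2$ function $\psi$ touching $f_0$ from above at $x_0$, a unit vector $\theta$, and $q_0,q_1>0$ such that, with $q=(1-\mu)q_0+\mu q_1$, we have $q_0\D\psi=q_1\D f_1=q\D f=-\theta$ and
\begin{equation}\label{eq:speed}
q^2V[f]\ge(1-\mu)q_0^2V[\psi]+\mu q_1^2V[f_1]
\end{equation}
at the respective points.
\end{lemma}

\begin{proof}
If $\D f_1\ne0$, both $f_0$ and $f_1$ can be increased at a linear rate, so $\D f\ne0$. Thus $\D f=-\theta/q$ in any case, with $|\theta|=1$ and $q>0$. Taking $x=x_0$ in \eqref{eq:three}, we see that $\D f\cdot\xi<0$ implies $\D f_1\cdot\xi<0$. So $\D f_1=-\theta/q_1$ with $q_1>0$. Next take $x=x_0+s\theta/A$ and $y=x_1+sq_1\theta$, where $A$ is a Lipschitz constant of $f_0$, and let $s\downarrow0$. This gives $q\ge\mu q_1+(1-\mu)/A$. Hence $q_0:=(q-\mu q_1)/(1-\mu)$ is positive.

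For small $\xi\in\R^n$ and $\sigma\in\R$, put $x=x_0+q_0\xi$ and $y=x_1+q_1\xi+\sigma\theta$. The difference $f_1(y)-f(\hat x+q\xi+\mu\sigma\theta)$ has $\sigma$-derivative $\mu/q-1/q_1<0$ at the origin. So it vanishes along a $C^2$ graph $\sigma=\sigma(\xi)=O(|\xi|^2)$. Let $\psi(x)$ be the common value of the two terms there. If $f_0(x)>\psi(x)$, a slightly smaller $\sigma$ would violate \eqref{eq:three}. Thus $\psi$ touches $f_0$ from above. Up to $o(|\xi|^2)$,
\[
\psi(x)-c+\theta\cdot\xi=-\frac\sigma{q_1}+\frac{q_1^2}2D^2f_1\,\xi\cdot\xi=-\frac{\mu\sigma}q+\frac{q^2}2D^2f\,\xi\cdot\xi .
\]
Eliminating $\sigma$, we get $q^3D^2f=(1-\mu)q_0^3D^2\psi+\mu q_1^3D^2f_1$. Now \eqref{eq:speed} follows from the concavity and homogeneity of $F$ and from $q^3\le(1-\mu)q_0^3+\mu q_1^3$.
\end{proof}

We now use the envelope method of \cite{ColSal03,IshSal10}. The new point is that contact points on $\{t=0\}$ are allowed, and are controlled by $U$.

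\begin{proposition}\label{prop:env}
Let $T>0$.
\begin{enumerate}
\item[(a)] If $u_0$ is admissible and $u\le U$ in $\R^n\times[0,T]$, then $u$ is space-time quasiconcave there.
\item[(b)] If $u_0=\chi_K$, then $u$ is $\frac12$-parabolically quasiconcave in $\R^n\times[0,T]$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the variables $z=(x,\tau)$, with $\tau=t$ in (a) and $\tau=\sqrt t$ in (b). Let $j(\tau)=d\tau/dt$, which is $1$ or $1/(2\tau)$. In both cases $q^2j(\tau)$ is convex in $(q,\tau)$. Define
\[
\tilde u(z)=\max\big\{\min\{u(z_0),u(z_1)\}:\ z\in[z_0,z_1]\big\},
\]
where the endpoints have times in $[0,T]$. This function is upper semicontinuous, equals $u_0$ at $t=0$, and is less than $1$ outside $K$. We show that it is a subsolution in $Q^T$. Proposition~\ref{prop:exist}(a) then gives $\tilde u\le u$, which is the assertion.

Let $\vp$ touch $\tilde u$ from above at $\hat z=(\hat x,\hat\tau)$, with $c=\tilde u(\hat z)\in(0,1)$. We may assume $u(\hat z)<c$, since otherwise $\vp$ touches $u$. Then $\hat z=(1-\mu)z_0+\mu z_1$ for a maximizing pair with $\mu\in(0,1)$ and $\tau_0\le\tau_1$. In case (b) we have $\tau_0>0$, for otherwise $x_0\in K$ and Proposition~\ref{prop:exist}(b) gives $u(\hat z)\ge u(z_1)$.

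By \eqref{eq:grad} and Lemma~\ref{lem:data}, $u(\cdot,\tau_i)$ is nondegenerate at $x_i$ if $u(z_i)=c$. It follows that $u(z_0)=u(z_1)=c$, since otherwise we could increase the minimum by moving $x_0$ and $x_1$ with $\hat x$ fixed. We apply Lemma~\ref{lem:three} to $f_i=u(\cdot,\tau_i)$ and $f=\vp(\cdot,\hat\tau)$.

With $m=\p_\tau\vp/|\D\vp|$ at $\hat z$, we have to prove $V[\vp]\ge mj(\hat\tau)$. Since $V[\psi]$ and $V[f_1]$ are nonnegative, \eqref{eq:speed} settles the case $m\le0$. For $m>0$, by \eqref{eq:speed} and the convexity of $q^2j(\tau)$, it suffices to show
\begin{equation}\label{eq:ends}
V[\psi]\ge mj(\tau_0),\qquad V[f_1]\ge mj(\tau_1).
\end{equation}

Suppose $\tau_i>0$, and let $m_i=\p_\tau u/|\D u|$ at $z_i$. Move $z_i$ within $\{u=c\}$ with initial velocity $-(m_i\theta,1)$, keeping the other endpoint fixed. At the intermediate point $\vp$ stays at least $c$, so $m_i\ge m$. Thus $V[f_i]=m_ij(\tau_i)\ge mj(\tau_i)$. As $V[\psi]\ge V[f_0]$ when $\tau_0>0$, only the first inequality of \eqref{eq:ends} in case (a) with $t_0=0$ remains.

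In that case, $\vp$ has a local minimum at $\hat z$ along $[z_0,z_1]$, so $m=\theta\cdot(x_1-x_0)/t_1$. There are points $y\to x_1$ with $U(y,t_1)\ge u(y,t_1)>c=u_0(x_0)$. By \eqref{eq:U}, $V[\psi]\ge\theta\cdot(y-x_0)/t_1\to m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:borell}]
The case $\al=1/2$ is Proposition~\ref{prop:env}(b). Larger $\al$ follow from the monotonicity of $u$ in time and of power means in the exponent. Let $h_K$ be the support function of $K$. Comparison with $\exp(\Lambda t/s^2-(x\cdot\omega-h_K(\omega))/s)$, for $s>0$ and $|\omega|=1$, gives $u\le\exp(\Lambda-d_K/\sqrt t)$. If $\{u\ge1/2\}$ is convex in $(x,t^\al)$, it contains points with $d_K\ge ct^\al$ for all small $t$. Hence $\al\ge1/2$.
\end{proof}

\section{Characterization of quasiconcave solutions}\label{sec:char}

If $\psi$ touches $u_0$ from above at $x\in A_0$, then $F(D^2\psi)\ge g(u_0)$ at $x$. Also $\D\psi(x)\cdot(y-x)\ge0$ whenever $u_0(y)\ge u_0(x)$, by quasiconcavity. Therefore
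\begin{equation}\label{eq:Umon}
U\ge u_0,\qquad\text{and $U$ is nondecreasing in time.}
\end{equation}

\begin{proposition}\label{prop:U}
Let $u_0$ be admissible. If $u$ is space-time quasiconcave in $\R^n\times[0,\delta]$, then $U$ is a supersolution in $Q$.
\end{proposition}

\begin{proof}
We approximate tangents by secants. For $0<s\le\delta$ and $t>s$, let $U^s(y,t)$ be the largest $c\in[0,1]$ such that
\begin{equation}\label{eq:Us}
u\Big(x+\frac st(y-x),s\Big)\ge\min\{u_0(x),c\}\quad\text{for all }x\in\R^n .
\end{equation}
By quasiconcavity, $U^s$ increases as $s$ decreases.

\medskip\noindent\emph{Step 1 ($U^s\le U$).} Let $\psi$ touch $u_0$ from above at $x\in A_0$, and suppose that $u(x+s\xi,s)\ge u_0(x)$ for all small $s$. We claim that
\begin{equation}\label{eq:init}
F(D^2\psi)+\xi\cdot\D\psi\ge g(u_0)\quad\text{at }x .
\end{equation}
If not, choose $b$ with $F(D^2\psi)-g(u_0)<b<-\xi\cdot\D\psi$ at $x$, and make the contact strict. In a small cylinder based at $(x,0)$ we have $F(D^2\psi)-b<g(u)$, and $u\le\psi+bs$ on its parabolic boundary. So $u\le\psi+bs$ inside. This gives $u(x+s\xi,s)<u_0(x)$ for small $s$, a contradiction. Taking $\xi=(y-x)/t$ in \eqref{eq:init}, we obtain $U^s\le U$.

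\medskip\noindent\emph{Step 2 ($U^s_*\uparrow U_*$ as $s\downarrow0$).} Let $0<c<c_1<U_*(y,t)$. Then $U(\cdot,t)>c_1$ in some ball $B_r(y)$, so
\[
F(D^2u_0)+\frac{y-x}t\cdot\D u_0\ge g(u_0)+\frac rt|\D u_0|\quad\text{in }\{0<u_0<c_1\}.
\]
For small $s\ge0$, define $E$ by $E(x+\frac st(y-x),s)=u_0(x)$. With $\mu=s/t$, we have in the viscosity sense
\[
F(D^2E)-\p_sE=\frac{F(D^2u_0)}{(1-\mu)^2}+\frac{(y-x)\cdot\D u_0}{t(1-\mu)}\ge g(E)+\frac rt|\D E|\quad\text{in }\{0<E<c_1\}.
\]
By Lemma~\ref{lem:data}, the gradients of upper test functions are bounded and bounded away from zero in $\{c\le E\le c_1\}$.

Let $v=E-Ms(E-c)_+^3$. On $\{E=c_1\}$ we have $u\ge u_0\ge c_1-Cs\ge v$ for large $M$. In $\{c<E<c_1\}$ the correction lowers the time derivative, apart from errors of size $O(Ms)$, and these are absorbed by $\frac rt|\D E|$. So $v$ is a subsolution in $\{E<c_1\}$ for small $s$, and $v\le u$ there by Proposition~\ref{prop:exist}(a).

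Thus $u\ge E$ in $\{E\le c\}$. In particular $u(\cdot,s)\ge c$ on the boundary of the convex body $\{E(\cdot,s)\ge c\}$, and hence in all of it. This means $U^s(y,t)\ge c$. All constants are locally uniform in $(y,t)$, so $U^s_*(y,t)\ge c$ for small $s$.

\medskip\noindent\emph{Step 3 (The equation for $U^s$).} Let $\vp$ touch $U^s_*$ from below at $(\bar y,\bar t)$, where $\bar t>s$, and let $c=U^s_*(\bar y,\bar t)$. If $c=1$, then $\vp$ has a local maximum and there is nothing to prove. Let $c<1$. Where $U^s<1$, it is the infimum of those values of the left-hand side of \eqref{eq:Us} that are less than $u_0(x)$. By compactness, there is $\bar x\in\supp u_0$ with
\begin{equation}\label{eq:xhat}
u(\hat x,s)=c\le u_0(\bar x),\qquad\text{where }\hat x=\bar x+s\xi,\quad\xi=(\bar y-\bar x)/\bar t .
\end{equation}
Moreover, for all $x$ and all $(y,t)$ near $(\bar y,\bar t)$,
\begin{equation}\label{eq:sec}
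u\Big(x+\frac st(y-x),s\Big)\ge\min\{u_0(x),\vp(y,t)\}.
\end{equation}

Suppose $c>0$. Then $u_0(\bar x)=c$, since otherwise \eqref{eq:sec} would make $\hat x$ a local minimum point of $u(\cdot,s)$, contrary to \eqref{eq:grad}. We apply Lemma~\ref{lem:three} with $f_0=u_0$, $f_1=\vp(\cdot,\bar t)$, $f=u(\cdot,s)$ and $\mu=s/\bar t$. Put $m=\theta\cdot\xi$.

Take $x=\bar x$ in \eqref{eq:sec}. The $(y,t)$-gradients of $\vp$ and of the left-hand side must be positively proportional, so $\p_t\vp=m|\D\vp|$. Next, $u\ge c$ on the segment from $(\bar x,0)$ to $(\hat x,s)$, with equality at both ends. At the upper end this gives $0\le V[f]\le m$. At the lower end, \eqref{eq:init} gives $V[\psi]\ge m$. Since $q^2\le(1-\mu)q_0^2+\mu q_1^2$, \eqref{eq:speed} forces $V[\vp]\le m$. This is the inequality $F(D^2\vp)-\p_t\vp\le g(c)$.

\medskip\noindent\emph{Step 4 (The free boundary condition for $U^s$).} Suppose now that the contact is at level $0$, and that $\D\vp=-|\D\vp|\theta\ne0$. Let $\bar x$ and $\hat x$ be as in \eqref{eq:xhat}. For a small $r$ and $y^*=\bar y-r\theta$, we have $\vp(\cdot,\bar t)\ge c$ in $\overline{B_{r-Cc}(y^*)}$ for all small $c>0$.

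For $s'\le s$, write $\mu=s'/\bar t$ and $x^*=(1-\mu)\bar x+\mu y^*$. Since $U^{s'}\ge U^s$, the set $\{u(\cdot,s')\ge c\}$ contains the convex body
\[
(1-\mu)\{u_0\ge c\}+\mu\overline{B_{r-Cc}(y^*)}.
\]
By \eqref{eq:h}, it therefore contains every $x$ such that
\begin{equation}\label{eq:incl}
\omega\cdot(x-x^*)\le\mu r-(1-\mu)e(\omega)\Theta(c)-Cc\quad\text{for all }|\omega|=1.
\end{equation}
Consider
\[
\psi(x,s')=\frac{\mu r-|x-x^*|}{(1-s/(2\bar t))\,e(\theta)} .
\]
At $(\hat x,s)$ we have $x-x^*=\mu r\theta$, so $\psi=0$ and $e(\D\psi)>1$.

If $(x,s')$ is close to $(\hat x,s)$ and $\Theta(c)=\psi(x,s')>0$, then \eqref{eq:incl} holds. For $\omega$ near $\theta$, this follows from the continuity of $e$ and $c=o(\Theta(c))$. For the other $\omega$, the left-hand side stays below $\mu r$ by a fixed amount. Thus $\Theta(u)\ge\psi$ in a small backward cylinder with top center $(\hat x,s)$.

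For small $\eta>0$, the function $\phi\big((\psi+\eta-|x-\hat x|^2-(s'-s)^2)_+\big)$ is a subsolution in this cylinder by (S2), and lies below $u$ on its parabolic boundary. Proposition~\ref{prop:exist}(a) gives $u(\hat x,s)>0$, contrary to \eqref{eq:xhat}. So $U^s$ is a supersolution for $t>s$.

\medskip\noindent\emph{Step 5 (The limit).} By Step 2 and stability, $U_*$ satisfies the differential inequality where it is positive. Suppose that $\vp$ touches $U_*$ from below at a zero $z_0$, with $\D\vp(z_0)\ne0$. Choose $N$ with $e(N\D\vp(z_0))>1$. Then $\Theta(U_*)\ge N\vp$ near $z_0$. Hence $\Theta(U^s_*)-N\vp+|z-z_0|^2$ has local minima $z_s\to z_0$ with $U^s_*(z_s)\to0$. If $U_*^s(z_s)=0$, this contradicts Lemma~\ref{lem:slope}(a). If $U^s_*(z_s)>0$, it contradicts \eqref{eq:w} and \eqref{eq:exp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv) are trivial, and (ii)$\Rightarrow$(iii) is Proposition~\ref{prop:U}. Suppose that $U$ is a supersolution in $Q^T$. By \eqref{eq:Umon}, $U_*\ge u_0$ and $U_*$ is nondecreasing in time. Being lower semicontinuous, it is left-continuous in time. So $u\le U$ for $t<T$ by Proposition~\ref{prop:comp}, and $u$ is space-time quasiconcave for $t<T$ by Proposition~\ref{prop:env}(a). This proves (iii)$\Rightarrow$(i) and (iv)$\Rightarrow$(ii).
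\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
\emph{Step 1 (Necessity).} By the Evans--Krylov and Schauder estimates, $u$ is smooth up to $A_0\times\{0\}$, where $\p_tu=v_1$ and $\p_t^2u=v_2$. The Hessian of a quasiconcave function is nonpositive on the orthogonal complement of its gradient, which gives \eqref{eq:Q}. Condition \eqref{eq:FB} follows from Theorem~\ref{thm:main}.

\medskip\noindent\emph{Step 2 (Sufficiency).} By Theorem~\ref{thm:main}, it is enough to show that \eqref{eq:Q} implies the differential inequality for $U_*$ where $0<U_*<1$. Let
\[
P(x,y,t)=\D u_0(x)\cdot(y-x)+tv_1(x),\qquad x\in A_0 .
\]
This is a one-sided form of the two-point function in \cite[Section 4]{ChaWei20}. We have $U(y,t)=\inf\{u_0(x):P(x,y,t)<0\}$, with $\inf\emptyset=1$. Since $\D u_0\ne0$ by Lemma~\ref{lem:data}, $U_*(y,t)\le u_0(x)$ whenever $P(x,y,t)\le0$.

Let $\vp$ touch $U_*$ from below at $(y,t)$, at a level $c\in(0,1)$. By compactness, there is $x$ with $u_0(x)=c$ and $P(x,y,t)\le0$. Then $(x,y,t)$ is a local minimum point of $u_0(x)-\vp(y,t)$ on $\{P\le0\}$. The constraint is active, and $\sigma(u_0-\vp)+P$ is stationary for some $\sigma>0$. With $\xi=y-x$, this means
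\begin{gather*}
\D u_0\cdot\xi+tv_1=0,\qquad\sigma\D\vp=\D u_0,\qquad\sigma\p_t\vp=v_1,\\
D^2u_0\,\xi+t\D v_1=(1-\sigma)\D u_0 .
\end{gather*}
The vectors $(X,\sigma X,0)$, $X\in\R^n$, are tangent to $\{P=0\}$. The second-order condition in these directions is
\[
\sigma^3D^2\vp\le\p_\xi D^2u_0+tD^2v_1+(3\sigma-2)D^2u_0 .
\]
The linear map $M\mapsto F_{ij}(D^2u_0)M_{ij}$ dominates $F$ and agrees with it at $D^2u_0$. Applying it, and using $F(D^2u_0)=v_1+g(u_0)$, we get
\[
\sigma^3F(D^2\vp)\le\xi\cdot\D v_1+tv_2+(3\sigma-2)(v_1+g(c)).
\]
On the other hand, \eqref{eq:Q} for the vector $(\xi,t)$ reads
\[
(\sigma-1)tv_1+t(\xi\cdot\D v_1+tv_2)\le0.
\]
Since $v_1\ge0$, we conclude that
\[
\sigma^3F(D^2\vp)\le(2\sigma-1)v_1+(3\sigma-2)g(c)\le\sigma^2v_1+\sigma^3g(c)=\sigma^3\big(\p_t\vp+g(c)\big).
\]

\medskip\noindent\emph{Step 3 (The last assertion).} Extend $\nu=-\D u_0/|\D u_0|$ and $V_0=v_1/|\D u_0|$ by continuity to $S=\p(\supp u_0)$. Then $S$ is $C^1$ with outer normal $\nu$. Suppose that $\vp$ touches $U_*$ from below at a zero $(\bar y,t)$, with $\D\vp\ne0$. Put $Z(x)=\nu(x)\cdot(\bar y-x)-tV_0(x)$. For $x\in A_0\cup S$,
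\begin{equation}\label{eq:Z}
U(y,t)\le u_0(x)\quad\text{if }\ \nu(x)\cdot(y-\bar y)>-Z(x).
\end{equation}
Hence $Z\le0$ on $S$. As $U_*(\bar y,t)=0$, there is $\bar x\in S$ with $Z(\bar x)=0$, and \eqref{eq:Z} gives $\D\vp=-|\D\vp|\nu(\bar x)$.

Thus $\bar y$ lies within $Ct$ of $\supp u_0$, and $\nu(\bar x)\cdot(\bar y-\bar x)\ge0$. By strict convexity, $|\bar y-\bar x|$ is uniformly small for small $t$. For such $t$, the Lipschitz bounds give $Z(\bar x-r\nu(\bar x))\ge r/2$ for small $r>0$. By \eqref{eq:Z},
\[
\vp\big(\bar y-\tfrac r4\nu(\bar x),t\big)\le u_0(\bar x-r\nu(\bar x))=o(r),
\]
which contradicts $\D\vp\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:heat}]
Necessity follows as in Step 1 above. For sufficiency, put $K=\overline{\Omega_1}$ and $g=0$, and extend $u_0$ and $u$ by zero outside $\Omega_0$. We may assume $\Delta u_0\not\equiv0$. Then $0<u<1$, $\p_tu>0$ and $\D u\ne0$ in $A_0\times(0,\infty)$, see \cite[Proposition 2.1]{ChaWei20}. Since $U\ge u_0>0$ in this set, Step 2 shows that $U_*$ is a supersolution of the heat equation there. So $u\le U$ by the maximum principle. The first claim of Lemma~\ref{lem:data} and Lemma~\ref{lem:three} remain valid for $g=0$. Hence the proof of Proposition~\ref{prop:env}(a) shows that $\tilde u$ is a subsolution of the heat equation. It has the same initial and boundary values as $u$, so $\tilde u\le u$.
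\end{proof}

\section{Counterexamples}\label{sec:counter}

The first example has level sets that start at rest and move later. A similar mechanism appears in \cite[Section 4]{ChaWei20}.

\begin{proof}[Proof of Theorem~\ref{thm:counter}(a)]
Let $u_0$ be the stationary solution for the right-hand side $g(s)+(s-1/2)_+^2$. It is quasiconcave by Theorem~\ref{thm:borell}, and hence admissible for $g$. Locally in $A_0$, the function $f=u-u_0\ge0$ satisfies
\[
\cM^-(D^2f)-\p_tf-Cf\le-(u_0-1/2)_+^2\le\cM^+(D^2f)-\p_tf+Cf .
\]
Every component of $A_0$ reaches $\p K$, so $f>0$ in $A_0\times(0,\infty)$ by the strong maximum principle.

Take $x_0$ with $u_0(x_0)=1/4$, and let $\nu=-\D u_0(x_0)\ne0$. Near $x_0$, $f$ is a subsolution of a homogeneous equation with zero initial value. The usual exponential barriers give $f=O(t^N)$ there for every $N$. For small $r$ we have $u(x_0+r\nu,\delta)\ge1/4$. If $u$ were $\al$-parabolically quasiconcave, then for $\mu\in(0,1)$
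\[
\tfrac14\le u(x_0+\mu r\nu,\mu^{1/\al}\delta)\le\tfrac14-c\mu+O(\mu^{N/\al}).
\]
This fails for $N>\al$ and small $\mu$.
\end{proof}

For the second example, note that $F_\e(D^2f)=g(f)$ is equivalent to
\begin{equation}\label{eq:bell}
\Delta f+\e\,|\p_{12}f-g(f)|=g(f).
\end{equation}
Convexity will be lost near a point on a flat side of $K$ where the two linear operators switch.

\begin{lemma}\label{lem:plane}
Let $K_2=[-1,1]\times[-2,0]$ and $r_1>0$. If $\e>0$ is small, depending on $r_1$ and $g$, there is no continuous quasiconcave function $f:\{d_{K_2}\le r_1\}\to[1/2,1]$ which equals $1$ on $K_2$ and solves \eqref{eq:bell} in $\{0<d_{K_2}<r_1\}$.
\end{lemma}

\begin{proof}
Suppose that $f$ exists. Then $f<1$ outside $K_2$, and $f$ is $C^{2,\sigma}$ up to the open top side, with $\sigma\in(0,1)$ independent of $\e$. Put $p(x_1)=-\p_2f(x_1,0)$. Hopf's lemma gives $p>0$, and the boundary gradient estimate gives $p(0)\le C$. Here and below, $c$ and $C$ do not depend on $\e$.

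\medskip\noindent\emph{Step 1 (A switching point).} At a top corner, take polar coordinates with $0<\theta<3\pi/2$ outside $K_2$. Let $s=\sin(2\theta/3)$ and $b=r^{5/6}(s+s^2/5)$. Then
\[
\Delta b=r^{-7/6}\Big(\frac s4+\frac8{45}-\frac{13}{60}s^2\Big)>\e|\p_{12}b|
\]
for small $\e$, while $\Delta f+\e|\p_{12}f|>0$. By Hopf's lemma, $1-f$ dominates a positive multiple of $b$ on a small arc around the corner. By comparison, the same holds inside the arc. Hence $p\to\infty$ at $\pm1$.

So $p(x_1)+g(1)x_1$ has an interior minimum point, which we take as the new origin. There
\[
\p_{11}f=0,\qquad\p_{12}f=\p_{22}f=g(1),\qquad0<p^*:=-\p_2f\le C .
\]
Near the origin, $\p_1f=(g(1)+o(1))x_2$. Quasiconcavity therefore gives, for small $|x|$ and $x_2>0$,
\begin{equation}\label{eq:f11}
\p_{11}f\le2\,\p_{12}f\,\frac{\p_1f}{\p_2f}-\p_{22}f\Big(\frac{\p_1f}{\p_2f}\Big)^2\le-cx_2 .
\end{equation}

\medskip\noindent\emph{Step 2 (Blow-up).} Write $g(f)=g(1)+\beta x_2+\omega$, where $\beta=-g'(1)p^*$ and $\omega\in C^1$ vanishes to first order at $0$. Let $W$ be $f-\beta x_2^3/6$ minus the second-order Taylor polynomial of $f$ at $0$. For a function $R$, write $R_r(x)=r^{-3}R(rx)$. Then $W_r=0$ on $\{x_2=0\}$, and in the upper half-disc $B_1^+$
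\begin{equation}\label{eq:W}
\Delta W_r=o_r-\e\,|\p_{12}W_r-\beta x_2-o_r|,
\end{equation}
where $o_r=\omega(r\,\cdot)/r\to0$ in $C^1$ as $r\to0$.

Let $\|\cdot\|$ be the norm of $C^{2,\sigma}(\overline{B_1^+})$, and let
\[
Y=3x_1^2x_2-x_2^3,\qquad N(r)=\|W_r\|,\qquad d(r)=\min_{A\in\R}\|W_r-AY\| .
\]
By \eqref{eq:f11} and \eqref{eq:W}, $N(r)\ge c$ and $\|\Delta W_r\|_{C^\sigma}\le C\e N(r)$ for small $r$.

If $R$ vanishes on $\{x_2=0\}$, and to second order at $0$, then for $\rho\le1/4$
\[
\min_A\|R_\rho-AY\|\le C\rho\|R\|+C\rho^{-3}\|\Delta R\|_{C^\sigma}.
\]
Indeed, by the Schauder estimate, $R$ differs from its harmonic replacement by $O(\|\Delta R\|_{C^\sigma})$ in $C^{2,\sigma}(\overline{B^+_{1/2}})$. The replacement extends oddly across $\{x_2=0\}$, so its cubic term is a multiple of $Y$. Its lower-order terms are $O(\|\Delta R\|_{C^\sigma})$.

Since $Y_\rho=Y$, we can fix $\rho$ so that, for small $r$,
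\[
d(\rho r)\le\tfrac18d(r)+C\e N(r),\qquad N(\rho r)\ge N(r)-Cd(r).
\]
Let $\eta$ be small and $C\e\le\eta/8$. If $d(r)>\eta N(r)$, then $d(\rho r)\le d(r)/4$. This cannot happen at all the scales $\rho^jr$, because $N\ge c$. If $d(r)\le\eta N(r)$, then $d(\rho r)\le\eta N(\rho r)$. So the latter inequality holds at all small scales $\rho^jr$. Rescaling to the intermediate scales, we obtain for all small $r$
\begin{equation}\label{eq:A}
\|W_r-A(r)Y\|\le C\eta|A(r)|,\qquad A(r)\le-c .
\end{equation}
The sign of $A(r)$ comes from \eqref{eq:f11}.

\medskip\noindent\emph{Step 3 (Conclusion).} Let $I(r)=\int_{\p B_1\cap\{x_2>0\}}W_rY$. By \eqref{eq:A}, $I(r)<0$ for small $r$. A computation in polar coordinates gives
\[
\int_{B_1^+}Y\,|a_1x_1+a_2x_2|=\frac{|a_1|^3}{6(a_1^2+a_2^2)} .
\]
Now $\p_{12}Y=6x_1$ and $|\beta|\le C|A(r)|$. So Green's formula, \eqref{eq:W} and \eqref{eq:A} give
\[
rI'(r)=\int_{B_1^+}Y\Delta W_r\le-\e(c-C\eta)|A(r)|+o(1)\quad\text{as }r\to0.
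\]
We fix $\eta$ with $C\eta\le c/2$, and then $\e$ as in Step 2. Then $rI'(r)\le-c\e$ for small $r$. Hence $I(r)\to+\infty$ as $r\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(b)]
Let $K=K_2\times[-R,R]^{n-2}$ with $R\ge1$. By Proposition~\ref{prop:exist}(c), $u_\infty\ge1/2$ in $\{d_K\le2r_1\}$, with $r_1$ independent of $R$ and of small $\e$. If $n=2$, Lemma~\ref{lem:plane} shows that $u_\infty$ is not quasiconcave.

Let $n\ge3$, and suppose that $u_\infty$ is quasiconcave for a sequence $R\to\infty$. By Proposition~\ref{prop:exist}(c) and interior estimates, a subsequence converges locally uniformly in $\{d_{K_2}\le r_1\}\times\R^{n-2}$. The super-level sets of the limit are closed and convex, and contain $\{0\}\times\R^{n-2}$. So the limit depends only on $(x_1,x_2)$, contrary to Lemma~\ref{lem:plane}.

Thus $u_\infty$ is not quasiconcave for a suitable box $K$. The solution with any admissible initial value lies between $u_\infty$ and the solution with initial value $\chi_K$. The latter converges uniformly to $u_\infty$, which gives a time $T$ independent of $u_0$.
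\end{proof}

\end{document}
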